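\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
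\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\frF}{\mathfrak{F}}
\newcommand{\frN}{\mathfrak{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Hinfty}{\mathcal{H}^\infty}
\newcommand{\Ho}{{}_0H^{\theta}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\tn}{\operatorname{tr}_\nu}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Stochastic Navier-Stokes equations with surface tension]{Pathwise Well-posedness of the Stochastic One- and Two-Phase Navier-Stokes Equations with Surface Tension}
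\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the incompressible Navier-Stokes equations with a free surface, or with a sharp interface between two fluids, in the presence of surface tension and noise.
Fluid and interface are advected by Stratonovich transport noise of arbitrary size, and the momentum equation also contains a nonlinear It\^o forcing.
In every dimension, for all densities and viscosities, and without any smallness of the data, we prove that there is a unique maximal solution on the given probability space, and we characterize its blow-up.
The main tool is a maximal regularity theorem for the Stokes problem with surface tension whose space of data contains both stochastic integrals and momenta with less than half a time derivative.
As far as we know, this is the first existence and uniqueness theorem for these stochastic free boundary problems.
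\end{abstract}

\maketitle

\section{Introduction}

This article deals with viscous incompressible fluids that are bounded or separated by a capillary surface and are exposed to noise.
We begin with the classical model.
Let $\cO\subset\R^d$, $d\ge2$, be a bounded smooth domain.
At time $t$, a closed hypersurface $\Gamma(t)$ encloses a collection of drops $\cO_-(t)\Subset\cO$, which are surrounded by $\cO_+(t)=\cO\setminus\overline{\cO_-(t)}$.
We write $n$ for the outer normal of $\cO_-(t)$, $H=\mdiv_\Gamma n$ for the mean curvature, $V_\Gamma$ for the normal velocity, and $\sigma>0$ for the surface tension.
The density $\rho$ and the viscosity $\mu$ take constant values $\rho_\pm$ and $\mu_\pm$ on $\cO_\pm(t)$.
In the \emph{two-phase case} all four constants are positive, and the fluid region is $D(t)=\cO$.
In the \emph{one-phase case} we have $\rho_-,\mu_->0=\rho_+=\mu_+$ and $D(t)=\cO_-(t)$.
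With $\bD u=\sym\nabla u$, the velocity $u$ and the pressure $\pi$ satisfy
\begin{equation}\label{eq:det}
\left\{
\begin{aligned}
\rho(\del_tu+(u\cdot\nabla)u)-\mdiv(2\mu\bD u)+\nabla\pi&=0,\quad \mdiv u=0,&&\text{in }D(t)\setminus\Gamma(t),\\
\llbracket 2\mu\bD u-\pi\Id\rrbracket n&=\sigma Hn,\quad V_\Gamma=u\cdot n,&&\text{on }\Gamma(t).
\end{aligned}
\right.
\end{equation}
Here $\llbracket\cdot\rrbracket$ is the outer minus the inner trace.
In the two-phase case, $u$ is continuous across $\Gamma(t)$ and vanishes on $\del\cO$.

The local theory of \eqref{eq:det} is well developed.
We mention Solonnikov \cite{Sol} and Beale \cite{Bea} for one fluid, and Denisova \cite{Den}, Pr\"uss and Simonett \cite{PS10,PS}, and K\"ohne, Pr\"uss and Wilke \cite{KPW} for two fluids.
Varifold solutions are studied in \cite{Abe,FH}.

Stochastic free surface models go back at least to Phillips \cite{Phi}, who explained the generation of waves by a random surface pressure.
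Another source of randomness is transport noise, which represents unresolved scales of the flow \cite{MR,Hol}.
Since $\Gamma(t)$ is a material surface, such a noise must move the interface as well.
Models of this kind are derived in \cite{CHS,Str,Mon}.
Let $\chi$ be the indicator function of $\cO_-(t)$, let $\delta_\Gamma$ be the surface measure, and let $(W^k)_{k\ge1}$ be independent Brownian motions.
We consider
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&\rd\chi+u\cdot\nabla\chi\rd t+\sum_k\xi_k\cdot\nabla\chi\circ\mathrm{d}W^k=0,\qquad \mdiv u=0,\\
&\rd(\rho u)+\bigl[\mdiv(\rho u\otimes u-2\mu\bD u)+\sigma Hn\,\delta_\Gamma\bigr]\rd t+\nabla\mathrm{d}\pi
+\sum_k\bigl[(\xi_k\cdot\nabla)(\rho u)+\rho S_ku\bigr]\circ\mathrm{d}W^k\\
&\hspace{7cm}=\rho f(u)\rd t+\sum_k\rho g_k(u)\rd W^k.
\end{aligned}
\right.
\end{equation}
The $\xi_k$ are solenoidal vector fields and the $S_k$ are matrix fields.
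Pure transport noise corresponds to $S_k=0$, and the Lie transport noise of \cite{Hol} to $S_k=(\nabla\xi_k)^\top$.
The forces $f$ and $g_k$ may differ in the two phases, so random surface pressures are included.

Rigorous results are available for several neighboring problems.
Diffuse interfaces with transport noise are treated in \cite{BN}, and martingale solutions for fluids interacting with elastic walls are constructed in \cite{BMM,TC}.
Brandt and Roy \cite{BR} obtained strong solutions for a rigid ball in a stochastic fluid, and Brandt, Hieber and Roy \cite{BHR} did so for a damped plate coupled along a fixed interface.
The closest work is that of Del Sarto, Hieber and Z\"ochling \cite{DHZ}.
Using stochastic Lagrangian coordinates, they prove local well-posedness for one \emph{compressible} fluid \emph{without surface tension}, whose boundary is moved by transport noise and whose It\^o forcing is prescribed in the reference configuration.
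We are not aware of an existence result for \eqref{eq:main}, even with additive noise only.

Our goal is to settle the local theory of \eqref{eq:main}.
For $p>2d+4$, every random initial interface of class $W^{2-2/p,p}$ and every initial velocity in $W^{1-2/p,p}$, we construct a maximal solution on the given probability space.
Pathwise uniqueness holds in a class that is defined in Eulerian terms and involves no fractional time regularity.
If the lifespan is finite, then a quantity measuring the size of the velocity and the geometry of the interface tends to infinity.
The precise statements are Theorems \ref{thm:main} and \ref{thm:blowup}.

Three obstacles separate \eqref{eq:main} from the works above.
The first is incompressibility.
Flattening the interface produces an inhomogeneous divergence, and the linear theory requires a full time derivative of this inhomogeneity, see \cite[Theorem~3.1(e)]{KPW}.
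Under noise, both the velocity and the change of variables have less than half a time derivative.
The second obstacle is the jump of the density.
The Helmholtz projection of a smooth force has in general a tangential jump across $\Gamma$, so it does not belong to the noise space of the usual $W^{2,p}$-setting.
We therefore work one derivative lower, where the velocity is not known to be Lipschitz and Lagrangian coordinates are unavailable.
The regularity of the interface must then come from surface tension.
This is the third obstacle, since surface tension couples interface and velocity at the highest order.

We remove the transport noise by a stochastic flow, as in \cite{Kun,DHZ,CG}, and flatten the interface by a Hanzawa map.
Velocities and test functions are pulled back by the Piola transform, as in \cite{IW,BMM}.
This keeps them solenoidal, but it places a rough, time-dependent matrix under the time derivative.
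The central point of this article is to study the time-integrated equation in the sum space
\[
\bF_T={}_0H^{\theta,p}(0,T;X_{1-2\theta})+{}_0W^{1,p}(0,T;X_{-1}),
\]
where $X_r$ is the Stokes scale of smoothness $r$ and $\theta$ is slightly smaller than $\frac12$.
Functions of Brownian regularity are multipliers on the first summand, and $X_{1-2\theta}$ does not see jumps across the interface.
Moreover, stochastic maximal regularity \cite{NVWa,NVWb} shows that stochastic integrals lie in $\bF_T$.

Theorem \ref{thm:linear} states that the Stokes problem with surface tension is an isomorphism for such data.
To handle the coupling, we use the decoupling method of \cite{BR,BHR}: a stationary lifting defines a similarity transform, after which the coupling is triangular up to a perturbation of lower order.
In \cite{BR} one lifts the finitely many rigid velocities.
Here we lift the capillary force, which produces a parabolic equation of first order for the interface.

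Section \ref{sec:prelim} collects the abstract tools, and Section \ref{sec:results} contains the main results.
The linear theory is developed in Section \ref{sec:linear} and is applied to \eqref{eq:main} in Section \ref{sec:proofs}.
Section \ref{sec:remarks} discusses the scope of the method.

\section{Fractional derivatives, bounded \texorpdfstring{$\Hinfty$}{H-infinity}-calculus and stochastic maximal regularity}\label{sec:prelim}

\subsection{Preliminaries}
We fix a filtered probability space $(\Omega,\frF,(\frF_t),\bP)$ that satisfies the usual conditions and carries the $W^k$.
We write $(\nabla v)_{ij}=\del_jv_i$ and $[v,w]=(v\cdot\nabla)w-(w\cdot\nabla)v$.
Throughout, we fix exponents
\begin{equation}\label{eq:exponents}
p>2d+4,\quad \kappa=1-\tfrac{d+1}{p},\quad \alpha\in\bigl(\tfrac1p,\kappa-\tfrac12\bigr),\quad s=\tfrac1{2p},\quad \theta=\tfrac{1-s}{2},\quad \beta\in\bigl(\theta,\tfrac12\bigr).
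\end{equation}
Functions in $C^{\alpha'}$ with $\alpha'>1/p$ are pointwise multipliers on $H^{s,p}$, $W^{1/p,p'}$ and $W^{-1/p,p}$.
The letter $\eps$ denotes a positive exponent that depends only on \eqref{eq:exponents} and may decrease from line to line.
Always $0<T\le1$, and constants do not depend on $T$.

Let $Iw(t)=\int_0^tw$, let $I^\vartheta$ be the Riemann--Liouville integral, and let $\del^\vartheta$ be its inverse.
For a UMD space $X$ we set
\[
\Ho(0,T;X)=I^\theta L^p(0,T;X),\qquad \|w\|_{\Ho}=\|\del^\theta w\|_{L^p(0,T;X)}.
\]
This space consists of the $w\in H^{\theta,p}(0,T;X)$ with $w(0)=0$, see \cite{LMV}.
The norm of $w|_{(0,t)}$ is continuous and nondecreasing in $t$, and it vanishes at $t=0$.
Shifting $w$ to the right by $1-T$ and extending it by zero is an isometry into $\Ho(0,1;X)$.
The same holds for the other spaces of functions with zero initial value used below.
Hence embeddings on $(0,1)$ hold on $(0,T)$ for such functions, with the same constants.

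\begin{lem}\label{lem:frac}
Let $w\in\Ho(0,T;X)$, $b\in C^\beta([0,T];\cL(X))$, and $w_1\in C^\beta([0,T];X)$ with $w_1(0)=0$.
Then
\[
\|w\|_{L^p}\le CT^\theta\|w\|_{\Ho},\quad
\|w_1\|_{\Ho}\le CT^{\beta-\theta}[w_1]_{C^\beta},\quad
\|bw\|_{\Ho}\le C\bigl(\|b(0)\|+T^\beta[b]_{C^\beta}\bigr)\|w\|_{\Ho}.
\]
\end{lem}

\begin{proof}
The first bound is Young's inequality.
If we extend $w_1$ by zero to negative times, Marchaud's formula reads $\del^\theta w_1(t)=c_\theta\int_{-\infty}^t(w_1(t)-w_1(r))(t-r)^{-1-\theta}\rd r$.
It gives the second bound.
For smooth $w$ it also gives
\[
\del^\theta(bw)(t)=b(t)\del^\theta w(t)+c_\theta\int_0^t\frac{b(t)-b(r)}{(t-r)^{1+\theta}}\,w(r)\rd r.
\]
The $L^p$-norm of the integral is at most $CT^{\beta-\theta}[b]_{C^\beta}\|w\|_{L^p}$.
The third bound follows by density.
\end{proof}

We need two facts from interpolation theory.
The first is Wolff's theorem \cite{Wol}.
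For the second, see \cite[Theorem~5.6.9]{HNVW} and \cite{ALV}.

\begin{lem}\label{lem:interp}
\begin{enumerate}[(a)]
\item Let $E_4\hookrightarrow E_3\hookrightarrow E_2\hookrightarrow E_1$ be dense embeddings.
If $E_2=[E_1,E_3]_a$ and $E_3=[E_2,E_4]_b$, then $E_3=[E_1,E_4]_{b/(1-a+ab)}$.
\item Let $E_1\hookrightarrow E_0$ be UMD spaces, $1/p<a\le1$ and $0<b<a$.
Then $H^{a,p}(0,1;E_0)\cap L^p(0,1;E_1)$ embeds into $H^{b,p}(0,1;[E_0,E_1]_{1-b/a})$ and into $C([0,1];(E_0,E_1)_{1-1/(ap),p})$.
\end{enumerate}
\end{lem}

\subsection{The bounded \texorpdfstring{$\Hinfty$}{H-infinity}-calculus and its consequences}
The following criterion is a special case of \cite[Corollary~7.8]{KKW}.

\begin{prop}\label{prop:KKW}
Let $(E_0,E_1)$ be an interpolation couple of UMD spaces, and let $A$ be invertible and sectorial on both, with consistent resolvents.
Suppose that $A$ has a bounded $\Hinfty$-calculus on $E_0$ and is $\cR$-sectorial on $E_1$, both with angle less than $\pi/2$.
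Then $A$ has a bounded $\Hinfty$-calculus of angle less than $\pi/2$ on $[E_0,E_1]_\vartheta$ for $0<\vartheta<1$.
\end{prop}

In the next statement, part (a) is contained in \cite[Chapter~V]{Ama95}.
Part (b) is the mixed derivative theorem \cite[Section~4.5]{PS}, and part (c) is the stochastic maximal regularity theorem of \cite{NVWa,NVWb}.
We write $\gamma(\ell^2,X)$ for the $\gamma$-radonifying operators, so that $\gamma(\ell^2,L^p)=L^p(\ell^2)$.

\begin{prop}\label{prop:Hinfty}
Let $A$ be an invertible operator on a closed subspace $X_0$ of an $L^p$-space, with a bounded $\Hinfty$-calculus of angle less than $\pi/2$.
Let $X_r$, $r\in\R$, be the associated scale, with norms $\|A^{r/2}\cdot\|_{X_0}$.
\begin{enumerate}[(a)]
\item The scale is stable under complex interpolation, and $X_{-r}=\dom((A')^{r/2})'$ for $r\ge0$.
\item Let $R$ be the inverse of $\del_t+A$ on $L^p(0,T;X_{-1})$ with zero initial value.
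Then $\del^\vartheta A^{1-\vartheta}R$ is bounded on this space for $0\le\vartheta\le1$.
\item For progressively measurable $G$, the process $z_G(t)=\sum_k\int_0^te^{-(t-r)A}G_k(r)\rd W^k(r)$ satisfies
\[
\E\|z_G\|^p_{L^p(0,T;X_1)\cap\,\Ho(0,T;X_s)}\le C\,\E\|G\|^p_{L^p(0,T;\gamma(\ell^2,X_0))},\qquad
z_G+IAz_G=\sum_k\int_0^\cdot G_k\rd W^k.
\]
\end{enumerate}
\end{prop}

\section{Main results}\label{sec:results}

We first describe the state space.
An \emph{interface} is a compact $C^1$-hypersurface $\Gamma$ that bounds a nonempty open set $\cO_-\Subset\cO$ such that $\cO_+=\cO\setminus\overline{\cO_-}$ is connected.
It determines $\chi$, $\rho$, $\mu$, $n$ and $D$ as in the introduction.
A \emph{state} is a pair $(\Gamma,u)$, where $u$ is a solenoidal vector field on $D$ that vanishes on $\del D\cap\del\cO$, and
\[
\cN(\Gamma,u)\coloneqq\frac1{\operatorname{dist}(\Gamma,\del\cO)}+[n]_{C^\kappa(\Gamma)}+[n]_{W^{1-2/p,p}(\Gamma)}+\|u\|_{W^{1-2/p,p}(D)}<\infty.
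\]
The H\"older and Gagliardo seminorms of $n$ are taken with respect to the Euclidean distance.
They are finite exactly if $\Gamma$ is of class $W^{2-2/p,p}$, and the first of them also controls the distance between different sheets of $\Gamma$.
We identify a state with $(\chi,\rho u)\in L^1(\cO)^{1+d}$ and give the set $\cS$ of states the resulting metric.

\begin{asu}\label{ass}
The fields $\xi_k$ are solenoidal and tangent to $\del\cO$, and $\sum_k\|(\xi_k,S_k)\|^2_{C^m(\overline\cO)}<\infty$ for all $m$.
On $\cO_\pm$ we have $f(u)=f_\pm(x,u)$ and $(g_k(u))_k=g_\pm(x,u)$, where $f_\pm\colon\overline\cO\times\R^d\to\R^d$ and $g_\pm\colon\overline\cO\times\R^d\to\ell^2(\R^d)$ are Lipschitz on bounded sets.
The two kinds of noise are driven by different Brownian motions: for each $k$, either $g_k=0$ or $(\xi_k,S_k)=0$.
\end{asu}

Let $\cV=\{\varphi\in C_c^\infty(\cO)^d:\mdiv\varphi=0\}$.
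Let $Q_\Gamma$ be the orthogonal projection in $L^2(D,\rho\rd x)^d$ onto the orthogonal complement of $\cV|_D$.
We set $\cT_k\varphi=(\xi_k\cdot\nabla)\varphi-S_k^\top\varphi$ and
\[
\langle\mathbf{d}(\Gamma,u),\varphi\rangle=\int_D\bigl[(\rho u\otimes u-2\mu\bD u):\nabla\varphi+\rho f(u)\cdot\varphi\bigr]-\sigma\int_\Gamma\mdiv_\Gamma\varphi.
\]

\begin{defn}\label{def:sol}
Let $\tau$ be a finite stopping time.
A \emph{solution of \eqref{eq:main} on $[0,\tau]$} is a continuous adapted $\cS$-valued process $(\Gamma,u)$ on $[0,\tau]$ such that almost surely $\sup_{t\le\tau}\cN(\Gamma(t),u(t))<\infty$ and
\begin{equation}\label{eq:class}
\int_0^\tau\Bigl(\|\nabla u\|^p_{L^p(D(t))}+[n]^p_{W^{1-1/p,p}(\Gamma(t))}\Bigr)\rd t<\infty,
\end{equation}
and such that for all $\zeta\in C_c^\infty(\cO)$ and $\varphi\in\cV$,
\begin{align}
\rd\int_\cO\chi\zeta&=\int_\cO\chi\Bigl(u\cdot\nabla\zeta+\frac12\sum_k(\xi_k\cdot\nabla)^2\zeta\Bigr)\rd t+\sum_k\int_\cO\chi\,\xi_k\cdot\nabla\zeta\rd W^k,\label{eq:K}\\
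\rd\int_D\rho u\cdot\varphi&=\langle\mathbf{d}(\Gamma,u),\varphi\rangle\rd t+\sum_k\int_D\rho\bigl(u\cdot\cT_k\varphi+g_k(u)\cdot\varphi\bigr)\rd W^k\label{eq:M}\\
&\quad+\frac12\sum_k\int_D\rho\bigl(u\cdot\cT_k^2\varphi+Q_\Gamma((\nabla\xi_k+S_k)u)\cdot\cT_k\varphi\bigr)\rd t.\notag
\end{align}
\end{defn}

As is customary, the It\^o form serves as the definition of the Stratonovich equation.
The term with $Q_\Gamma$ is the contribution of the pressure to the correction.
Indeed, the coefficient of $\mathrm{d}W^k$ in $\mathrm{d}u$ is $-(\xi_k\cdot\nabla)u-S_ku-\rho^{-1}\nabla\pi_k$, and it must be solenoidal.
Since $[\xi_k,u]$ is solenoidal, this forces $\rho^{-1}\nabla\pi_k=-Q_\Gamma((\nabla\xi_k+S_k)u)$.
For Lie transport noise we have $\cT_k\varphi\in\cV$, and the term vanishes.

Our first result covers the one-phase and the two-phase case alike.

\begin{thm}\label{thm:main}
Let $d\ge2$, $p>2d+4$ and $\sigma>0$, and let Assumption \ref{ass} hold.
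For every $\frF_0$-measurable $(\Gamma_0,u_0)\colon\Omega\to\cS$, there are a stopping time $\tau_*\in(0,\infty]$ and a process $(\Gamma,u)$ on $[0,\tau_*)$ that starts at $(\Gamma_0,u_0)$ and has the following properties.
\begin{enumerate}[(a)]
\item There are finite stopping times $\tau_j\nearrow\tau_*$ with $\tau_j<\tau_*$ such that $(\Gamma,u)$ solves \eqref{eq:main} on each $[0,\tau_j]$.
\item If $(\Gamma',u')$ solves \eqref{eq:main} on $[0,\tau]$ with the same initial state, then almost surely $\tau<\tau_*$ and $(\Gamma',u')=(\Gamma,u)$ on $[0,\tau]$.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}[(a)]
\item Neither the data nor the noise need to be small, and the $\xi_k$ need not be tangent to $\Gamma$.
The curvature of $\Gamma_0$ may be unbounded, and there is no compatibility condition on the initial stress.
\item The choice $g_{k,-}=-\rho_-^{-1}\nabla P_k$, $g_{k,+}=0$ gives $\int_D\rho g_k\cdot\varphi=-\int_\Gamma P_k\,\varphi\cdot n$, which is a surface pressure that is white in time.
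Constant $f$ and $g_k$ describe gravity and a randomly shaken container.
\end{enumerate}
\end{rem}

The second result describes how a solution can cease to exist.

\begin{thm}\label{thm:blowup}
In the situation of Theorem \ref{thm:main}, we have $\lim_{t\nearrow\tau_*}\cN(\Gamma(t),u(t))=\infty$ almost surely on $\{\tau_*<\infty\}$.
\end{thm}

\section{Maximal regularity of the Stokes problem with surface tension}\label{sec:linear}

In this section $\Sigma$ is a fixed smooth interface with normal $\nu$, and $D$, $\rho$ and $\mu$ are those determined by $\Sigma$.
We write
\[
\tn v=v|_\Sigma\cdot\nu,\qquad Y_0=W^{1-1/p,p}(\Sigma),\qquad Y_1=W^{2-1/p,p}(\Sigma).
\]

\subsection{The Stokes operator}
For $1<q<\infty$, let $L^q_\sigma$ and $V^q$ be the closures of $\cV|_D$ in $L^q(D)^d$ and $W^{1,q}(D)^d$.
In the one-phase case they contain all solenoidal fields of the respective class, because $\cO_+$ is connected.
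Dualities refer to the pairing $\int_D\rho v\cdot\psi$.
Let $P=1-Q_\Sigma$, and let $A$ be the self-adjoint operator on $L^2_\sigma$ given by the form
\[
\int_D\bigl(\rho v\cdot\psi+2\mu\bD v:\bD\psi\bigr),\qquad v,\psi\in V^2.
\]
Thus $A-1$ is the Stokes operator \emph{without} surface tension.
We use the following known facts.

\begin{lem}\label{lem:known}
Let $1<q<\infty$.
\begin{enumerate}[(a)]
\item $P$ is a bounded projection of $L^q(D)^d$ onto $L^q_\sigma$, and it is bounded on $W^{1,q}(D\setminus\Sigma)^d$.
\item For $0<r<1/q$ we have $[L^q_\sigma,V^q]_r=H^{r,q}(D)^d\cap L^q_\sigma$.
For $1/q<r<1$, the space $(L^q_\sigma,V^q)_{r,q}$ consists of the solenoidal fields in $W^{r,q}(D)^d$ that vanish on $\del D\cap\del\cO$.
\item $A$ has consistent realizations $A_q$ on $L^q_\sigma$, which are invertible and $\cR$-sectorial of angle less than $\pi/2$.
Moreover, $A_q'=A_{q'}$ and $\dom(A_q)\hookrightarrow V^q\cap W^{2,q}(D\setminus\Sigma)^d$.
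\item $\tn A^{-1}\tn^*$ is a classical pseudodifferential operator of order $-1$ on $\Sigma$, with principal symbol $(2(\mu_-+\mu_+)|\xi|)^{-1}$.
\end{enumerate}
\end{lem}

In the two-phase case, (a) is the regularity of the transmission problem for $\mdiv\rho^{-1}\nabla$, see \cite{KPW}.
Part (b) does not involve $\Sigma$ and is proved in \cite{Gig,Ama00}.
Part (c) is contained in \cite{MS}, see also \cite[Chapter~8]{PS}.
In the one-phase case, $P=1-\nabla\Delta_{\mathrm{Dir}}^{-1}\mdiv$, which gives (a) and (b), and (c) is due to \cite{SS}.
These references give (c) after a shift.
The shift can be removed, since the resolvents are compact and hence the spectrum lies in $[1,\infty)$ for all $q$.

Part (d) is an instance of the Calder\'on--Seeley theory, see \cite[Section~20.1]{Hor} and, for Douglis--Nirenberg systems, \cite{HW}.
For a smooth elliptic boundary or transmission problem, the map from boundary data to Cauchy data is pseudodifferential, and its principal symbol is that of the half-space problem.
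Here $A^{-1}\tn^*\phi$ solves the stationary problem with surface force $\phi\nu$.
The decaying Stokes flow in $\{x_d>0\}$ with boundary value $e^{i\xi\cdot x'}e_d$ is
\[
v=(-i\xi x_d,\,1+|\xi|x_d)\,e^{i\xi\cdot x'-|\xi|x_d},\qquad \pi=2\mu|\xi|\,e^{i\xi\cdot x'-|\xi|x_d}.
\]
Its traction is normal and has amplitude $2\mu|\xi|$.
Adding the contributions of the two sides gives the symbol.

\begin{prop}\label{prop:scale}
The operator $A_q$ has a bounded $\Hinfty$-calculus of angle less than $\pi/2$.
The scale of $A_p$ satisfies
\[
X_1=V^p,\qquad X_{-1}=(V^{p'})',\qquad X_s=PH^{s,p}(D)^d=[X_{-1},X_1^\sharp]_{1-\theta},
\]
where $X_1^\sharp=L^p_\sigma\cap W^{1,p}(D\setminus\Sigma)^d$.
\end{prop}

\begin{proof}
The first claim follows from self-adjointness, Lemma \ref{lem:known}(c) and Proposition \ref{prop:KKW}.
Hence $\dom(A_q^{1/2})=[L^q_\sigma,\dom(A_q)]_{1/2}$ embeds into $W^{1,q}(D\setminus\Sigma)^d$.
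Since $\dom(A_q)\subset V^q$ is dense in it, we get $\dom(A_q^{1/2})\hookrightarrow V^q$ for all $q$.
Conversely, for $v\in V^q$ and $\psi\in\dom(A_{q'})$, the form gives
\[
|\langle v,A_{q'}\psi\rangle|\le C\|v\|_{V^q}\|\psi\|_{V^{q'}}\le C\|v\|_{V^q}\|A_{q'}^{1/2}\psi\|_{L^{q'}}.
\]
Thus $v\in\dom((A_{q'}^{1/2})')=\dom(A_q^{1/2})$.
This identifies $X_{\pm1}$.

Since $s<1/p$, we have $H^{s,p}(D\setminus\Sigma)=H^{s,p}(D)$.
Lemma \ref{lem:known}(a) and (b) therefore yield $X_s=PH^{s,p}(D)^d=[X_0,X_1^\sharp]_s$.
Also $X_0=[X_{-1},X_s]_{1/(1+s)}$.
Lemma \ref{lem:interp}(a) gives $X_s=[X_{-1},X_1^\sharp]_{(1+s)/2}$, and $(1+s)/2=1-\theta$.
\end{proof}

\subsection{Solution and data spaces}
We define
\begin{gather*}
\bY_T=\Ho(0,T;X_s),\qquad \bV_T=\bY_T\cap L^p(0,T;X_1),\qquad \bF_T=\bY_T+IL^p(0,T;X_{-1}),\\
\bH_T=\{h\in W^{1,p}(0,T;Y_0)\cap L^p(0,T;Y_1):h(0)=0\}.
\end{gather*}
The norm of $\bF_T$ is the infimum of $\|k\|_{\bY_T}+\|\ell\|_{L^p(X_{-1})}$ over all representations $k+I\ell$.
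Lemma \ref{lem:interp}(b) and Proposition \ref{prop:scale} give
\begin{gather}
W^{1,p}(0,1;X_{-1})\cap L^p(0,1;X_1^\sharp)\hookrightarrow H^{\theta,p}(0,1;X_s),\label{eq:emb1}\\
H^{\theta,p}(0,1;X_s)\cap L^p(0,1;X_1)\hookrightarrow C([0,1];W^{1-2/p,p}(D))\cap C^\eps([0,1];C(\overline D)).\label{eq:emb2}
\end{gather}
For the last space, pass through $H^{1/4,p}(0,1;X_{1/2})$ and use $p>2d\ge4$.

\begin{lem}\label{lem:F}
\begin{enumerate}[(a)]
\item The map $1+IA\colon\bV_T\to\bF_T$ is an isomorphism, uniformly in $T$.
\item Identify $\ell\in L^{p/2}((0,T)\times D)^d$ with $\psi\mapsto\int_D\ell\cdot\psi$.
Then $\|I\ell\|_{\bF_T}\le CT^\eps\|\ell\|_{L^{p/2}}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The map is clearly bounded and injective.
Let $k=I^\theta w$ with $w\in L^p(X_s)$, and let $\ell\in L^p(X_{-1})$.
Then $A^{1-\theta}w\in L^p(X_{-1})$.
By Proposition \ref{prop:Hinfty}(b), we have $R\ell\in\bV_T$, and $v=\del^{1-\theta}Rw$ satisfies
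\[
Av=(\del^{1-\theta}A^\theta R)A^{1-\theta}w\in L^p(X_{-1}),\qquad
\del^\theta A^{1-\theta}v=(\del_tR)A^{1-\theta}w\in L^p(X_{-1}),
\]
with the corresponding bounds.
Thus $v\in\bV_T$, and $(1+IA)(v+R\ell)=k+I\ell$.

(b) Let $r=d/p$.
By Sobolev embedding and duality, $\ell\in L^{p/2}(0,T;X_{-r})$.
Put $v=e^{-\cdot A}*\ell$, so that $I\ell=(1+IA)v$.
We have $\del^\theta v=\mathcal{K}*\ell$, where $\mathcal{K}(t)=\frac1{2\pi i}\int e^{\lambda t}\lambda^\theta(\lambda+A)^{-1}\rd\lambda$ along the usual sectorial contour.
Since $\|(\lambda+A)^{-1}\|_{X_{-r}\to X_s}\le C|\lambda|^{-1+(r+s)/2}$, we obtain
\[
\|\mathcal{K}(t)\|_{X_{-r}\to X_s}+\|e^{-tA}\|_{X_{-r}\to X_1}\le Ct^{-(1+r)/2}.
\]
The norm of the right-hand side in $L^{p'}(0,T)$ is $CT^{1/2-(d+2)/(2p)}$.
Young's inequality finishes the proof.
\end{proof}

\subsection{Decoupling and localization}
Let $GL_+$ be the set of matrices with positive determinant.
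For $F\in C^\alpha(\overline D;GL_+)$ we set $\fm(F)=F^\top F/\det F$ and
\[
M_Fv=P(\fm(F)v),\qquad
\langle A_Fv,\psi\rangle=\int_D\frac{2\mu}{\det F}\sym(F\nabla vF^{-1}):\sym(F\nabla\psi F^{-1}).
\]
Let $a$ be a symmetric positive definite tensor field of class $C^\alpha$ on $\Sigma$, and let $Lh=-a:\nabla_\Sigma^2h$.
Then $L\colon Y_1\to W^{-1/p,p}(\Sigma)$ and $\tn^*\colon W^{-1/p,p}(\Sigma)\to X_{-1}$ are bounded.
The linearization of \eqref{eq:main} will be
\[
\bL(v,h)=\bigl(M_Fv+I(A_Fv+\sigma\tn^*Lh),\ \del_th-\tn v\bigr).
\]

\begin{thm}\label{thm:linear}
Suppose that $F$ can be joined to $\Id$ by a continuous path in $C^\alpha(\overline D;GL_+)$.
Then $M_F$ is an automorphism of $X_0$ and of $X_s$.
Moreover, there are $T_0,C_{\bL}>0$ such that for $T\le T_0$ the operator
\[
\bL\colon\bV_T\times\bH_T\to\bF_T\times L^p(0,T;Y_0)
\]
is an isomorphism with $\|\bL^{-1}\|\le C_{\bL}$.
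\end{thm}

\begin{proof}
\emph{Step 1: $F=\Id$ and smooth $a$.}
In this step $L$ may also contain smooth terms of lower order.
We introduce the lifting
\[
\cD=\sigma A^{-1}\tn^*L,
\]
which assigns to $h$ the stationary flow driven by its capillary force.
It maps $Y_1$ to $X_1$.
By Lemma \ref{lem:known}(c), $\tn$ maps $\dom(A_{p'})$ to $W^{1+1/p,p'}(\Sigma)$.
Hence $\tn^*$ maps $W^{-1-1/p,p}(\Sigma)$ to $X_{-2}$, and $\cD$ maps $Y_0$ to $X_0$.
By \eqref{eq:emb1}, $\cD$ is bounded from $\bH_T$ to $\bV_T$.
Therefore $(v,h)\mapsto(w,h)=(v+\cD h,h)$ is an automorphism of $\bV_T\times\bH_T$.
Since $A_{\Id}=A-1$, in the new variables we have
\begin{equation}\label{eq:decoupled}
\bL(v,h)=\begin{pmatrix}1+IA&0\\-\tn&\del_t+\tn\cD\end{pmatrix}\binom wh-\binom{I(\cD\del_th+w-\cD h)}{0}.
\end{equation}

By Lemma \ref{lem:known}(d), $\tn\cD$ is a classical pseudodifferential operator of order one with positive principal symbol.
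So $-\tn\cD$ generates an analytic semigroup on $L^p(\Sigma)$ with domain $W^{1,p}(\Sigma)$, see \cite{ES}.
By the theorem of Da Prato and Grisvard \cite{DG}, $\tn\cD$ has maximal $L^p$-regularity on $(L^p,W^{1,p})_{1-1/p,p}=Y_0$, where its domain is $Y_1$ by ellipticity.
Together with Lemma \ref{lem:F}(a), this shows that the matrix in \eqref{eq:decoupled} is invertible, uniformly in $T$.
The function $\cD\del_th+w-\cD h$ is bounded in $L^p(0,T;X_0)$ by $C\|(w,h)\|$.
By Lemma \ref{lem:F}(b), the last term in \eqref{eq:decoupled} has operator norm at most $CT^\eps$.
This proves the theorem in the present case.

\emph{Step 2: constant $F$ and smooth $a$.}
Put $\tilde v(Fy)=Fv(y)/\det F$, and define $\tilde\psi$ in the same way.
Then
\[
\langle M_Fv,\psi\rangle=\int_{FD}\rho\tilde v\cdot\tilde\psi,\qquad
\langle A_Fv,\psi\rangle=\int_{FD}2\mu\bD\tilde v:\bD\tilde\psi,\qquad
\tn v=j\,(\tilde v\cdot\tilde\nu)\circ F.
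\]
Here $\tilde\nu$ is the normal of $F\Sigma$, and $j>0$ is the smooth Jacobian of $F\colon\Sigma\to F\Sigma$.
By Proposition \ref{prop:scale}, the map $v\mapsto\tilde v$ and its adjoint preserve all spaces involved.
With $h=j\,\tilde h\circ F$, we arrive at the problem of Step 1 for the interface $F\Sigma$ in the container $F\cO$.

\emph{Step 3: the a priori estimate in general.}
Fix $y\in\overline D$.
Step 2 applies to the constant matrix $F(y)$ and to any smooth positive definite tensor, which we choose equal to $a(y)$ at $y$ if $y\in\Sigma$.
Let $c$ denote the coefficient tensors of $M_F$, $A_F$ and $L$, and let $c_y$ be those of this frozen problem.
Let $\omega_r$ be a standard cutoff function that equals one on $B(y,r)$ and is supported in $B(y,2r)$.
Then $\omega_r(c-c_y)\to0$ in $C^{\alpha'}$ as $r\to0$, for $1/p<\alpha'<\alpha$.
So for small $r$, the operator $\tilde\bL$ with coefficients $c_y+\omega_r(c-c_y)$ satisfies the conclusions of the theorem.
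We denote its parts by $\tilde M$, $\tilde A$ and $\tilde L$.
Their coefficients agree with those of $\bL$ on $B(y,r)$.
Finitely many such balls cover $\overline D$.
Let $\omega$ be a member of a subordinate smooth partition of unity.

We localize by means of a right inverse $B$ of the divergence such that both $B$ and its $L^2$-adjoint $B^*$ map $L^q$ to $W^{1,q}$ for all $1<q<\infty$.
In the one-phase case, take $B=\nabla\Delta_{\mathrm{Dir}}^{-1}$.
In the two-phase case, let $B\phi$ solve the stationary no-slip Stokes problem in $\cO$ with unit viscosity, zero force, and divergence $\phi$ minus its mean.
Then $B^*$ assigns to a force the negative of its Stokes pressure.
Set
\[
Kv=\omega v+K_0v,\qquad K_0v=-B(\nabla\omega\cdot v).
\]
The operator $K$ is bounded on $L^q_\sigma$, $V^q$ and $X_s$, and $K_0$ maps $L^q_\sigma$ to $W^{1,q}$.
The adjoint $K^*w=P(\omega w-\rho^{-1}B^*(\rho w)\nabla\omega)$ is bounded on $X_{-1}$, $X_0$ and $X_s$, hence on $\bF_T$.
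The operators $K$ of the partition add up to the identity.
We have
\begin{equation}\label{eq:commutators}
\tilde\bL(Kv,\omega h)=\operatorname{diag}(K^*,\omega)\,\bL(v,h)+\bigl(\cC_1v+I(\cC_2v+\cC_3h),\ -\tn K_0v\bigr),
\end{equation}
where $\cC_1=\tilde MK-K^*M_F$, $\cC_2=\tilde AK-K^*A_F$ and $\cC_3=\sigma(\tn^*\tilde L\omega-K^*\tn^*L)$.

In the bilinear forms of the $\cC_i$, the terms that contain $\omega$ without a derivative cancel.
Each remaining term contains $K_0$ or a derivative of $\omega$, and thus gains one derivative in one of its arguments.
More precisely:
\begin{itemize}
\item $\langle\cC_1v,\psi\rangle=\int_D\rho(\tilde\fm K_0v\cdot\psi-\fm(F)v\cdot K_0\psi)$, where $\tilde\fm$ is the coefficient of $\tilde M$. So $\cC_1\in\cL(X_0,X_s)$.
\item $\cC_2\in\cL(X_0,X_{-1})+\cL(X_1,X_0)$.
\item $\langle\cC_3h,\psi\rangle=\sigma\langle L(\omega h)-\omega Lh,\tn\psi\rangle-\sigma\langle Lh,\tn K_0\psi\rangle$. So $\cC_3\in\cL(Y_0,X_{-1})+\cL(Y_1,X_0)$.
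\end{itemize}
Note that $\|v\|_{L^p(X_0)}+\|h\|_{L^p(Y_0)}\le CT^\theta\|(v,h)\|$.
We apply $\tilde\bL^{-1}$ to \eqref{eq:commutators}, use Lemma \ref{lem:F}(b), and sum over the partition.
This gives
\begin{equation}\label{eq:almost}
\|(v,h)\|\le C\|\bL(v,h)\|+CT^\eps\|(v,h)\|+C\|\del^\theta v\|_{L^p(X_0)}.
\end{equation}

Since $\fm(F)$ is positive definite, $M_F$ is injective on $X_0$.
The embedding $X_s\hookrightarrow X_0$ is compact, so Ehrling's lemma gives, for every $\eta>0$,
\[
\|w\|_{X_0}\le\eta\|w\|_{X_s}+C_\eta\|M_Fw\|_{X_{-1}},\qquad w\in X_s.
\]
The first component of $\bL$ shows that
\[
\|M_F\del^\theta v\|_{L^p(X_{-1})}\le C\|\bL(v,h)\|+CT^{1-\theta}\|(v,h)\|.
\]
We insert both bounds into \eqref{eq:almost} and choose first $\eta$ and then $T$ small.
The result is $\|(v,h)\|\le C\|\bL(v,h)\|$.

In the same way, $\tilde MK=K^*M_F+\cC_1$ yields $\|w\|_{X_r}\le C\|M_Fw\|_{X_r}+C\sum\|\cC_1w\|_{X_r}$ for $r\in\{0,s\}$, where the sum runs over the partition.
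Each $\cC_1$ is compact on $X_r$ and $M_F$ is injective, so the sum can be dropped.

\emph{Step 4: surjectivity.}
Join $(F,a)$ to a pair covered by Step 1 by a continuous path in $C^\alpha$.
The operators depend continuously on the coefficients, uniformly in $T$.
By compactness, the estimates of Step 3 hold along the path with common constants and a common $T_0$.
The method of continuity completes the proof.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Charts and the transformed system}
For $N\ge1$, let $\cS_N=\{\cN\le N\}\subset\cS$.

\begin{lem}\label{lem:compact}
The set $\cS_N$ is compact.
If $(\Gamma_j,u_j)\to(\Gamma,u)$ in $\cS_N$, then $\Gamma_j\to\Gamma$ in $C^{1,\alpha}$ in the sense of local graphs, and $u_j(x_j)\to u(x)$ whenever $\overline{D_j}\ni x_j\to x$.
\end{lem}

\begin{proof}
There is $r=r(N)>0$ such that $|n-n(x)|\le1/10$ on $\Gamma\cap B(x,r)$ for all $x\in\Gamma$.
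A line in the direction $n(x)$ can cross $\Gamma\cap B(x,r)$ only from $\cO_-$ to $\cO_+$, hence at most once.
So in a cylinder of fixed size around $x$, the interface is a single graph with bounded $C^{1,\kappa}$-norm.
By Sobolev embedding, $u$ is bounded in $C^{1-(d+2)/p}(\overline D)$.
The Arzel\`a--Ascoli theorem now shows that every sequence in $\cS_N$ has a subsequence that converges in the stated sense.
The limit lies in $\cS_N$ by Fatou's lemma.
This convergence implies that of $(\chi,\rho u)$ in $L^1$, and both claims follow.
\end{proof}

Fix a state $(\bar\Gamma,\bar u)$.
There are a smooth interface $\Sigma$ and a smooth embedding $\Lambda\colon\Sigma\times[-2r_0,2r_0]\to\cO$ with the following properties.
We have $\Lambda(y,0)=y$, the vector $\del_r\Lambda$ points outwards, Lebesgue measure pulls back to $\mathrm{d}S\rd r$, and
\[
\bar\Gamma=\{\Lambda(y,\bar h(y)):y\in\Sigma\},\qquad \bar h\in W^{2-2/p,p}(\Sigma),\quad \|\bar h\|_\infty<r_0/4.
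\]
To see this, take a smooth vector field transversal to $\bar\Gamma$ and a smooth $\Sigma$ that is $C^1$-close to $\bar\Gamma$.
Let $\Sigma$ flow along the field, and parametrize each flow line by the integral of the Jacobian.
As $\Sigma\to\bar\Gamma$, the width $r_0$ stays bounded from below, while $\|\bar h\|_\infty\to0$.
From now on, $D$ and the spaces of Section \ref{sec:linear} refer to this $\Sigma$.

We use a regularizing Hanzawa map in the spirit of \cite{Bea,ABZ}.
Choose $e\in C_c^\infty(-r_0,r_0)$ with $e(0)=1$, $0\le e\le1$ and $|e'|\le2/r_0$.
For $\iota>0$, put
\[
Eh(\Lambda(y,r))=e(r)\bigl(\exp(\iota^2r^2\Delta_\Sigma)h\bigr)(y),\qquad
\Phi_h(\Lambda(y,r))=\Lambda\bigl(y,r+Eh(\Lambda(y,r))\bigr),
\]
and let $Eh=0$ and $\Phi_h=\id$ elsewhere.
Standard estimates for the heat semigroup show that $E$ is bounded as a map
\[
L^\infty(\Sigma)\to L^\infty(\cO),\quad C^{1,\alpha}(\Sigma)\to C^{1,\alpha}(\overline\cO),\quad Y_0\to W^{1,p}(\cO),\quad Y_1\to W^{2,p}(\cO),
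\]
and that $|\del_rEh|\le2\|h\|_\infty/r_0+C\iota\|h\|_{C^1}$.
We fix $\iota$ and $\delta_0>0$ so small that this bound is at most $3/4$ whenever $\|h-\bar h\|_{C^{1,\alpha}}\le\delta_0$.
We call such $h$ \emph{admissible}.
For admissible $h$ and $0\le\lambda\le1$, the map $\Phi_{\lambda h}$ is a diffeomorphism of $\overline\cO$.
If $h\in W^{1,p}(Y_0)\cap L^p(Y_1)$, then
\begin{equation}\label{eq:embh}
Eh,\ \nabla Eh\in W^{1,p}((0,T)\times\cO)\hookrightarrow C^\kappa([0,T]\times\overline\cO)\hookrightarrow C^\beta([0,T];C^\alpha(\overline\cO)),
\end{equation}
because $\alpha+\beta<\kappa$.

Let $U\in\cV$, which will later be chosen close to $\bar u$.
Let $Z$ be the flow of
\[
\rd Z_t=U(Z_t)\rd t+\sum_k\xi_k(Z_t)\circ\mathrm{d}W^k,\qquad Z_0=\id.
\]
By \cite[Chapter~4]{Kun}, the $Z_t$ are smooth volume-preserving diffeomorphisms of $\overline\cO$.
As a function of $t$ with values in any $C^m(\overline\cO)$, the flow is H\"older continuous of every order less than $1/2$.
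We set
\[
\Theta=Z_t\circ\Phi_{h(t)},\qquad F=\nabla\Theta,\qquad b(F)=F/\det F.
\]
The Piola transform is defined by $(\Theta_*\psi)\circ\Theta=b(F)\psi$, and $\Theta^*$ denotes its inverse.
It preserves solenoidality and fluxes through hypersurfaces.
Our new unknowns $(v,h)$ are defined by
\begin{equation}\label{eq:ansatz}
\Gamma(t)=\Theta(\Sigma),\qquad u=U+\Theta_*v.
\end{equation}

Each of $n\circ\Theta$ and $\nabla_\Sigma h$ is a smooth function of the other and of $(y,h)$.
So for admissible $h$ and $0<r<1$, a bound for $[n]_{W^{r,p}}$ is equivalent to a bound for $\|h\|_{W^{1+r,p}}$.
Together with the product rule, this shows two things.
Boundedness of $\cN$ is equivalent to boundedness of $(v,h)$ in
\[
X_{\mathrm{tr}}\coloneqq(X_0,X_1)_{1-2/p,p}\times W^{2-2/p,p}(\Sigma),
\]
and in that case \eqref{eq:class} is equivalent to $(v,h)\in L^p(X_1\times Y_1)$.

The mean curvature of $\Gamma(t)$, pulled back to $\Sigma$, has the form
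\[
H_Z(h)=-a:\nabla_\Sigma^2h+c.
\]
Here $a$ and $c$ are smooth functions of $y$, $h$, $\nabla_\Sigma h$ and of $\nabla Z_t$, $\nabla^2Z_t$ at $\Lambda(y,h)$, and $a$ is positive definite.

We write $L_k=[\xi_k,\cdot\,]$ and $C_k=\nabla\xi_k-S_k^\top$, so that $\cT_k=L_k+C_k$.
The operator $C_k'=L_kC_k-C_kL_k+C_k^2$ is multiplication by a smooth matrix field.
Define
\[
\tilde g_k=g_k(u)+C_k^\top u,\qquad
\tilde f=\frac12\sum_k\Bigl(C_k'^\top u+C_k^\top Q_\Gamma((\nabla\xi_k+S_k)u)\Bigr).
\]
Finally, we collect the quantities of lower and of top order in
\[
\bz=\bigl(y,v,E\tn v,Eh,\nabla Eh,(\nabla^jZ_t\circ\Phi_h)_{j\le2}\bigr),\qquad
\bq=\bigl(\nabla v,\nabla E\tn v,\nabla^2Eh\bigr).
\]

\begin{lem}\label{lem:transform}
Let $(v,h)$ be adapted and continuous in $C(\overline D)\times C^{1,\alpha}(\Sigma)$ on $[0,\tau]$, with $h$ admissible and $(v,h)\in L^p(0,\tau;X_1\times Y_1)$.
Then the pair \eqref{eq:ansatz} satisfies \eqref{eq:K} and \eqref{eq:M} if and only if
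\begin{equation}\label{eq:chart}
\frN(v,h)\coloneqq\Bigl(m-m(0)+I\bigl(A_Fv+\sigma\tn^*H_Z(h)-\cR\bigr),\ \del_th-\tn v\Bigr)=\Bigl(\sum_k\int_0^\cdot\cG_k\rd W^k,\ 0\Bigr).
\end{equation}
Here $m=M_Fv+P(F^\top U\circ\Theta)$, $\cG_k=P(F^\top\tilde g_k\circ\Theta)$, and
\[
\langle\cR,\psi\rangle=\int_D\bigl(c_1(\bz)+c_2(\bz)[\nabla^2Eh,v]\bigr):\nabla\psi+\int_D\bigl(c_3(\bz,\bq)+\rho F^\top\tilde f\circ\Theta\bigr)\cdot\psi.
\]
The map $c_2(\bz)$ is bilinear, and the function $c_2$ does not depend on $U$.
The function $c_3$ is a polynomial of degree at most two in $\bq$.
In each phase, $c_1$, $c_2$ and the coefficients of $c_3$ are locally Lipschitz in $\bz$.
\end{lem}

\begin{proof}
\emph{Step 1: the stochastic flow.}
For $\eta\in\cV$, the field $\varphi=Z_{t*}\eta$ takes values in $\cV$.
By \cite[Section~4.9]{Kun}, it satisfies
\[
\rd\varphi=\Bigl(-[U,\varphi]+\frac12\sum_kL_k^2\varphi\Bigr)\rd t-\sum_kL_k\varphi\rd W^k.
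\]
Let $\mathsf{H}$ be the closure of $\cV$ in a Sobolev space $W^{l,2}(\cO)^d$ with $l>d/2+2$.
Then $\varphi$ is an It\^o process in $\mathsf{H}$, and \eqref{eq:M} says that $\rho u$ is an It\^o process in $\mathsf{H}'$.
We apply It\^o's product formula.
We have $\frac12\cT_k^2+\frac12L_k^2-\cT_kL_k=\frac12C_k'$, the range of $Q_\Gamma$ is orthogonal to $L_k\varphi\in\cV$, and $g_k\cdot L_k\varphi=0$ by Assumption \ref{ass}.
Hence
\begin{equation}\label{eq:moving}
\rd\int\rho u\cdot\varphi=\Bigl[\langle\mathbf{d}(\Gamma,u),\varphi\rangle+\int\rho\bigl(\tilde f\cdot\varphi-u\cdot[U,\varphi]\bigr)\Bigr]\rd t+\sum_k\int\rho\tilde g_k\cdot\varphi\rd W^k,
\end{equation}
with integrals over $D(t)$.
Conversely, for fixed $\varphi\in\cV$, the process $\eta=Z_t^*\varphi$ satisfies $\mathrm{d}\eta=Z_t^*([U,\varphi]+\frac12\sum_kL_k^2\varphi)\rd t+\sum_kZ_t^*L_k\varphi\rd W^k$.
Since $\frac12C_k'+\frac12L_k^2+C_kL_k=\frac12\cT_k^2$, the product formula leads from \eqref{eq:moving} back to \eqref{eq:M}.

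In the same way, \eqref{eq:K} is equivalent to
\[
\frac{\mathrm{d}}{\mathrm{d}t}\int\chi\,\zeta\circ Z_t^{-1}=\int\chi\,(u-U)\cdot\nabla(\zeta\circ Z_t^{-1}),\qquad\zeta\in C_c^\infty(\cO).
\]
By the divergence theorem and the invariance of fluxes, this reads
\[
\frac{\mathrm{d}}{\mathrm{d}t}\int_\Sigma\int_0^{h}\zeta(\Lambda(y,r))\rd r\rd S=\int_\Sigma\zeta(\Lambda(y,h))\tn v\rd S.
\]
Choosing $\zeta\circ\Lambda$ independent of $r$ for $|r|\le r_0$, we get $\del_th=\tn v$.
The converse is the chain rule.
We may thus assume $\del_th=\tn v$ from now on.
In particular, \eqref{eq:embh} holds and $\del_t\Phi_h$ is bounded.

\emph{Step 2: surface tension.}
For $\varphi\in\cV$ and $\psi=\Theta^*\varphi$ we have
\[
\int_\Gamma\mdiv_\Gamma\varphi=\langle H_Z(h),\tn\psi\rangle,\qquad \tn\psi=(\cof F)\nu\cdot\varphi\circ\Theta.
\]
For smooth $h$, both sides of the first identity equal $\int_\Gamma H\varphi\cdot n$.
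For $h\in Y_1$ it follows by approximation, because $H_Z(h)$ then converges in $W^{-1/p,p}$ and $\tn\psi$ converges in $C^\alpha\subset W^{1/p,p'}$.
The identity extends the surface term to a functional bounded by $C(1+\|h\|_{Y_1})\|\varphi\|_{W^{1,2}}$.

\emph{Step 3: the Hanzawa map.}
By Step 2, the drift in \eqref{eq:moving} is square integrable in time with values in the dual of the $W^{1,2}$-closure of $\cV$.
Hence \eqref{eq:moving} extends to adapted $\eta\in W^{1,2}((0,\tau)\times\cO)^d$ that are solenoidal and vanish on $\del\cO$, provided that we add $\int\rho u\cdot Z_{t*}\del_t\eta$ to the drift.
Indeed, project $\eta$ onto finitely many Stokes eigenfunctions, use the finite-dimensional product rule, and pass to the limit.

By \eqref{eq:embh}, we may take $\eta=\Phi_{h*}\psi$ with $\psi\in\cV$.
Then $\varphi=\Theta_*\psi$, and $\int\rho w\cdot\varphi=\int_D\rho F^\top(w\circ\Theta)\cdot\psi$ for every vector field $w$.
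This produces $m$, $\cG_k$ and the term with $\tilde f$.
For the remaining terms we use
\begin{gather*}
(\nabla\varphi)\circ\Theta=\bigl(b(F)\nabla\psi+\nabla[b(F)]\psi\bigr)F^{-1},\qquad
(\nabla(u-U))\circ\Theta=\bigl(b(F)\nabla v+\nabla[b(F)]v\bigr)F^{-1},\\
(\del_t\eta)\circ\Phi_h=\del_t[b(\nabla\Phi_h)]\psi-((\nabla\eta)\circ\Phi_h)\,\del_t\Phi_h.
\end{gather*}
Since $\del_th=\tn v$, the quantities $\Theta$, $F$, $u\circ\Theta$ and $\del_t\Phi_h$ are smooth functions of $\bz$.
Moreover, $\nabla F$ and $\nabla^2\Phi_h$ are affine in $\nabla^2Eh$, and $\del_t\nabla\Phi_h$ is affine in $\nabla E\tn v$.
A product of $\bq$ and $\nabla\psi$ therefore occurs only in the viscous term, where it gives $A_Fv$ and the term with $c_2$.
All other terms are of the form $c_1:\nabla\psi$ or $c_3\cdot\psi$.
This proves \eqref{eq:chart}.

Conversely, \eqref{eq:chart} extends in the same way to the test function $\psi=\Phi_h^*\eta$ with $\eta\in\cV$.
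Since $\Phi_{h*}\psi$ does not depend on time, the new term $\langle m,\del_t\psi\rangle$ cancels the terms that came from $\del_t\eta$ above.
We recover \eqref{eq:moving}.
\end{proof}

\subsection{Nonlinear estimates}
Let $\bar F=\nabla\Phi_{\bar h}$, and let $\bar a$ be the value of $a$ for $h=\bar h$ and $Z_t=\id$.
The path $\nabla\Phi_{\lambda\bar h}$ shows that Theorem \ref{thm:linear} applies to $(\bar F,\bar a)$.
Let $\bL$ be the corresponding operator.
For $(v_0,h_0)\in X_{\mathrm{tr}}$, put
\[
x_*=(v_*,h_*)=\bigl(e^{-tA}v_0,\ e^{-t\sqrt{1-\Delta_\Sigma}}h_0\bigr).
\]
By the trace method and \eqref{eq:emb1}, the norms of $v_*$ in $L^p(X_1)$, of $v_*-v_0$ in $\bY_T$, and of $h_*$ in $W^{1,p}(Y_0)\cap L^p(Y_1)$ are bounded by $C\|(v_0,h_0)\|_{X_{\mathrm{tr}}}$.
Let $\cB_{R,t}$ be the closed ball of radius $R$ around $x_*$ in $x_*+\bV_t\times\bH_t$.
The next statement is deterministic.

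\begin{prop}\label{prop:pathwise}
There is $\delta\in(0,\delta_0/2)$, independent of $U$, such that for all $U\in\cV$ and $N'>0$ there are $R,T,C>0$ with the following property.
Let $t_0\le T$ and assume that
\begin{gather}
\|v_0\|_\infty+\|h_0-\bar h\|_{C^{1,\alpha}}<\delta,\qquad\|(v_0,h_0)\|_{X_{\mathrm{tr}}}\le N',\label{eq:patch}\\
\|Z-\id\|_{C^\beta([0,t_0];C^5)}\le1,\qquad\|z\|_{\bV_{t_0}}\le2.\notag
\end{gather}
Then the equation $\frN(v,h)=(z+IAz,0)$ has a unique solution in $\cB_{R,t_0}$.
It is Lipschitz continuous in $z\in\bV_{t_0}$, with constant $C$.
\end{prop}

\begin{proof}
In this proof, $K_1$ denotes constants that depend only on the chart and on the coefficients of \eqref{eq:main}, whereas $K_2$ may also depend on $U$, $N'$ and $R$.
Let $x=(v,h)$ and $x'=(v',h')$ lie in $\cB_{R,t_0}$, and let $\Delta$ be their distance.
Primes mark the quantities that belong to $x'$.

By \eqref{eq:emb2} and \eqref{eq:embh}, $h$ is admissible if $T$ is small.
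Moreover, $v$ is bounded by $K_2$ in $C^\eps(C(\overline D))$, and $\Theta$, $F$ and $a$ are bounded by $K_2$ in the algebra $C^\beta(C^\alpha)$.
In these norms the quantities are Lipschitz continuous in $x$.
Here we use that a $C^3$-function acts on $C^\alpha$ as a map whose derivative is Lipschitz on bounded sets.
All differences vanish at $t=0$.
Consequently,
\begin{equation}\label{eq:small}
\begin{aligned}
\sup_t\bigl(\|v\|_\infty+\|F-\bar F\|_{C^\alpha}+\|a-\bar a\|_{C^\alpha}\bigr)&\le K_1\delta+K_2T^\eps,\\
\sup_t\bigl(\|\bz-\bz'\|_\infty+\|F-F'\|_{C^\alpha}+\|a-a'\|_{C^\alpha}\bigr)&\le K_2T^\eps\Delta.
\end{aligned}
\end{equation}
In $L^p((0,t_0)\times D)$ we have $\|\bq\|\le K_2$ and $\|\bq-\bq'\|\le K_1\Delta$.
For small $T$ we also have $\|\bz\|_\infty\le K_1$.
We claim that
\begin{equation}\label{eq:contraction}
\|\frN(x)-\frN(x')-\bL(x-x')\|\le(K_1\delta+K_2T^\eps)\Delta.
\end{equation}
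The second component vanishes.
We estimate the first one term by term.

\emph{The momentum.}
Its contribution is $P$ applied to
\begin{multline*}
(\fm(F)-\fm(\bar F))(v-v')+(\fm(F)-\fm(F'))(v'-v_0)\\
+\bigl[(\fm(F)-\fm(F'))v_0+F^\top U\circ\Theta-F'^\top U\circ\Theta'\bigr].
\end{multline*}
We measure it in $\bY_{t_0}$.
The third bound of Lemma \ref{lem:frac} estimates the first two summands by $(K_1\delta+K_2T^\beta)\Delta$.
The bracket vanishes at $t=0$ and is bounded by $K_2\Delta$ in $C^\beta(H^{s,p})$.
By the second bound of Lemma \ref{lem:frac}, it contributes $K_2T^{\beta-\theta}\Delta$.

\emph{Viscosity and surface tension.}
Their contribution is $I$ applied to
\[
(A_F-A_{\bar F})(v-v')+(A_F-A_{F'})v'-\sigma\tn^*\bigl[(a-\bar a):\nabla_\Sigma^2(h-h')+(a-a'):\nabla_\Sigma^2h'-(c-c')\bigr].
\]
By \eqref{eq:small}, its norm in $L^p(X_{-1})$ is at most $(K_1\delta+K_2T^\eps)\Delta$.

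\emph{The terms with $c_1$ and $c_2$.}
We estimate them in $L^p((0,t_0)\times D)$, which controls their norm in $L^p(X_{-1})$.
Since $c_2$ does not depend on $U$, the term $c_2(\bz)[\nabla^2E(h-h'),v]$ is bounded by $K_1\|v\|_\infty\Delta$.
Every other term has a factor bounded by $K_2\|\bz-\bz'\|_\infty$.
So \eqref{eq:small} gives the required bound.

\emph{The terms with $c_3$ and $\tilde f$.}
H\"older's inequality gives $\|c_3(\bz,\bq)-c_3(\bz',\bq')\|_{L^{p/2}}\le K_2\Delta$.
The definition of $Q_\Gamma$ shows that
\[
(Q_\Gamma w)\circ\Theta=w\circ\Theta-b(F)M_F^{-1}P(F^\top w\circ\Theta).
\]
By Theorem \ref{thm:linear}, $M_F^{-1}\in\cL(X_0)$ exists and is Lipschitz in $F\in L^\infty$ near $\bar F$.
So for small $\delta$ and $T$, the term $F^\top\tilde f\circ\Theta$ is Lipschitz in $x$ with values in $L^\infty(L^p)$.
By Lemma \ref{lem:F}(b), both terms contribute $K_2T^\eps\Delta$.
This proves \eqref{eq:contraction}.

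The same estimates show that $\|\frN(x_*)\|+\|z+IAz\|_{\bF_{t_0}}\le K_3$ for small $T$, where $K_3$ depends on $U$ and $N'$ but not on $R$.
We choose $\delta$ with $C_{\bL}K_1\delta\le1/4$, then $R=2C_{\bL}K_3$, and then $T\le T_0$ with $C_{\bL}K_2T^\eps\le1/4$.
Now
\[
x\mapsto x-\bL^{-1}\bigl(\frN(x)-(z+IAz,0)\bigr)
\]
maps $\cB_{R,t_0}$ into itself and has Lipschitz constant $1/2$.
The assertions follow.
\end{proof}

Definition \ref{def:sol} requires no fractional time regularity.
The following lemma recovers it from the equation.
We may assume that $\delta$ and $T$ are so small that $M_F$ is invertible on $X_0$ and $X_s$ whenever $\|h-\bar h\|_{C^{1,\alpha}}\le\delta$ and $Z$ is as above.

\begin{lem}\label{lem:hidden}
Under the assumptions of Proposition \ref{prop:pathwise}, let $(v,h)\in L^p(0,t_0;X_1\times Y_1)$ be continuous in $C(\overline D)\times C^{1,\alpha}(\Sigma)$, with initial value $(v_0,h_0)$ and $\|h-\bar h\|_{C^{1,\alpha}}\le\delta$.
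If $\frN(v,h)=(z+IAz,0)$, then $(v,h)\in x_*+\bV_{t_0}\times\bH_{t_0}$.
\end{lem}

\begin{proof}
The claim for $h$ follows from $\del_th=\tn v$.
By Lemma \ref{lem:F}(b), the equation shows that $m-m(0)\in\bF_{t_0}$.
By Lemma \ref{lem:F}(a), we can write $m-m(0)=w+IAw$ with $w\in\bV_{t_0}$.
Both $F$ and $u\circ\Theta$ lie in $L^\infty((0,t_0)\times D)\cap L^p(W^{1,p})$.
Hence $m=P(F^\top u\circ\Theta)$ lies in $L^p(X_1^\sharp)$, and
\[
m-w=m(0)+IAw\in W^{1,p}(X_{-1})\cap L^p(X_1^\sharp).
\]
Now \eqref{eq:emb1} gives $m-m(0)\in\bY_{t_0}$.
By \eqref{eq:embh}, we have $M_F^{-1}\in C^\beta(\cL(X_s))$.
In the identity
\[
v-v_0=M_F^{-1}(m-m(0))+\bigl[M_F^{-1}\bigl(m(0)-P(F^\top U\circ\Theta)\bigr)-v_0\bigr],
\]
the bracket belongs to $C^\beta(X_s)$ and vanishes at $t=0$.
Lemma \ref{lem:frac} yields $v-v_0\in\bY_{t_0}$.
\end{proof}

\subsection{Existence, uniqueness and blow-up}
We now solve the stochastic problem, with a lifespan that is uniform in probability on $\cS_N$.

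\begin{prop}\label{prop:local}
For every $N$ there is a function $\varpi_N$ with $\varpi_N(t)\to0$ as $t\searrow0$ such that the following holds.
For every $\frF_0$-measurable initial state in $\cS_N$, there is a solution on an interval $[0,\tau]$ with $\bP(\tau<t)\le\varpi_N(t)$.
Any two solutions with this initial state agree up to a stopping time that is positive wherever both of their lifespans are positive.
The function $\varpi_N$ does not depend on the stochastic basis.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to one chart.}
Given $(\bar\Gamma,\bar u)\in\cS_N$, choose the chart and $\delta$ as above.
There is $U\in\cV$ with $\|\Phi_{\bar h}^*(\bar u-U)\|_{L^\infty(D)}<\delta/2$.
Indeed, by Lemma \ref{lem:known}(b) we can approximate $\Phi_{\bar h}^*\bar u$ uniformly on $D$ by some $\psi\in\cV$, and we then mollify $\Phi_{\bar h*}\psi$.
By Lemma \ref{lem:compact}, the coordinates $(v_0,h_0)$ of all states in a neighborhood of $(\bar\Gamma,\bar u)$ in $\cS_N$ satisfy \eqref{eq:patch} for some $N'$, and they are Borel functions of the state.
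Finitely many such neighborhoods cover $\cS_N$.
After partitioning $\Omega$ into $\frF_0$-measurable sets, we may assume that the initial state lies in one of them.

\emph{Step 2: existence.}
Let $\tau_Z$ be the minimum of $T$ and the first time $t$ at which $\|Z-\id\|_{C^\beta([0,t];C^5)}=1$.
This norm is continuous in $t$ and starts at zero, so $\tau_Z>0$.
Let $\bK$ be the space of progressively measurable processes in $L^p(\Omega\times(0,T);\gamma(\ell^2,X_0))$.
For $G\in\bK$, the process $n_G(t)=\|z_G\|_{\bV_t}$ is adapted, continuous and nondecreasing, and $n_G(0)=0$.

As long as $t\le\tau_Z$ and $n_G(t)\le2$, Proposition \ref{prop:pathwise} with $z=z_G$ gives a solution $x_G$ on $[0,t]$.
These solutions are consistent in $t$ by uniqueness.
They are adapted, since the Picard iterates on $[0,t]$ are Borel functions of $(v_0,h_0)$, $Z|_{[0,t]}$ and $z_G|_{[0,t]}$.
Let $\phi(r)=\min\{1,(2-r)_+\}$ and define
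\[
\Psi(G)(t)=\mathbf{1}_{\{t\le\tau_Z\}}\,\phi(n_G(t))\,\cG(x_G)(t),
\]
which is understood as zero if $n_G(t)\ge2$.

At each time, $\cG=(\cG_k)$ is bounded in $\gamma(\ell^2,X_0)$ and Lipschitz with respect to $\|\bz\|_\infty$, by Assumption \ref{ass}.
Thus $\Psi(G)$ is uniformly bounded, and Proposition \ref{prop:pathwise} gives
\[
\|\Psi(G)(t)-\Psi(G')(t)\|_{\gamma(\ell^2,X_0)}\le C\|z_{G-G'}\|_{\bV_t}.
\]
If $n_G(t)<2\le n_{G'}(t)$, this follows from $\phi(n_G(t))\le n_{G'}(t)-n_G(t)$.
For every stopping time $\tau'$, Proposition \ref{prop:Hinfty}(c) now yields
\begin{equation}\label{eq:stochcontr}
\|\mathbf{1}_{[0,\tau']}(\Psi(G)-\Psi(G'))\|_{\bK}\le CT^{1/p}\|\mathbf{1}_{[0,\tau']}(G-G')\|_{\bK}.
\end{equation}
We decrease $T$ so that $CT^{1/p}\le1/2$.
Then $\Psi$ has a fixed point $G$.

Let $\tau$ be the minimum of $\tau_Z$ and the first time at which $n_G=1$.
On $[0,\tau]$, the process $x_G$ solves \eqref{eq:chart}.
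It is continuous in $X_{\mathrm{tr}}$ by \eqref{eq:emb2} and Lemma \ref{lem:interp}(b).
By Lemma \ref{lem:transform}, it defines a solution of \eqref{eq:main}.
Since $G=\Psi(G)$ is bounded, we have for $t\le T$
\[
\bP(\tau<t)\le\bP(\tau_Z<t)+\E\,n_G(t)^p\le\bP(\tau_Z<t)+Ct.
\]
Summing over the finitely many charts defines $\varpi_N$.

\emph{Step 3: local uniqueness.}
Consider two solutions with the same initial state.
By Lemma \ref{lem:compact}, their interfaces are continuous in $C^{1,\alpha}$ and their velocities are continuous in the uniform sense.
So up to a stopping time $\tau'\le\tau_Z$, they have coordinates $x_i=(v_i,h_i)$, $i=1,2$, with $\|v_i\|_\infty+\|h_i-\bar h\|_{C^{1,\alpha}}\le\delta$.
Here $\tau'>0$ wherever both lifespans are positive.
The processes $G_i=\mathbf{1}_{[0,\tau']}\cG(x_i)$ belong to $\bK$.

By Lemmas \ref{lem:transform} and \ref{lem:hidden}, the norm of $x_i-x_*$ in $\bV_t\times\bH_t$ is finite for $t\le\tau'$.
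It is then continuous in $t$ and starts at zero.
We stop as soon as one of these two norms reaches $R$ or one of the $n_{G_i}$ reaches $1$, and we call the new stopping time $\tau'$ again.
On $[0,\tau']$ we have $x_i=x_{G_i}$ and $G_i=\Psi(G_i)$.
By \eqref{eq:stochcontr}, we get $G_1=G_2$ on $[0,\tau']$, and hence $x_1=x_2$ there.
\end{proof}

The coefficients of \eqref{eq:main} do not depend on time.
Hence Proposition \ref{prop:local} can be applied from any finite stopping time on, with the shifted filtration and Brownian motions.
Since $\cS=\bigcup_N\cS_N$, a countable partition of $\Omega$ extends local existence and local uniqueness to all initial states in $\cS$.
The passage to maximal solutions now follows a standard scheme, compare \cite{AV}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take two solutions on $[0,\tau]$ and $[0,\tau']$ that start at $(\Gamma_0,u_0)$.
Let $\tau_0$ be the infimum of the times at which they differ, capped at $\tau\wedge\tau'$.
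They agree at $\tau_0$ by continuity.
Local uniqueness from time $\tau_0$ on shows that $\tau_0=\tau\wedge\tau'$ almost surely.
Thus the two solutions combine to a solution on $[0,\tau\vee\tau']$.

The family of all lifespans is therefore directed upwards.
Its essential supremum $\tau_*$ is the limit of an increasing sequence of lifespans $\tau_j$, and $\tau_*>0$ by local existence.
Each solution on $[0,\tau]$ can be continued beyond $\tau$ by Proposition \ref{prop:local}, so $\tau<\tau_*$ almost surely.
This proves (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Fix $N$, and let $\varrho_j$ be the first time in $[\tau_j,\tau_*)$ at which the solution lies in the closed set $\cS_N$, with $\varrho_j=\infty$ if there is none.
On $\{\varrho_j\le\tau_i\}$ we restart the solution at $\varrho_j$ by Proposition \ref{prop:local}.
Using Theorem \ref{thm:main}(b) and letting $i\to\infty$, we find
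\[
\bP(\varrho_j<\infty,\ \tau_*\le\varrho_j+t)\le\varpi_N(t),\qquad t>0.
\]
Consider the event that $\tau_*<\infty$ and $\liminf_{r\nearrow\tau_*}\cN(\Gamma(r),u(r))<N$.
On it, all $\varrho_j$ are finite and $\tau_*-\varrho_j\to0$.
By Fatou's lemma, its probability is at most $\varpi_N(t)$ for every $t>0$, and so it is zero.
As $N$ is arbitrary, the theorem follows.
\end{proof}

\section{Concluding remarks and further discussion}\label{sec:remarks}

The transport noise enters Proposition \ref{prop:pathwise} through the H\"older norm of its flow and through terms of order zero.
Its size therefore affects the lifespan but not the solvability.
For Lie transport noise and $g=0$ we have $\cG=0$, so no stochastic integral remains in \eqref{eq:chart}, and the solution is obtained path by path from the flow $Z$.

The assumption $\sigma>0$ is used in Step 1 of the proof of Theorem \ref{thm:linear}, where it makes the equation for $h$ parabolic.
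Our argument does not cover $\sigma=0$.
The condition $p>2d+4$ comes from the choice of $\alpha$ in \eqref{eq:exponents}, and we do not claim that it is optimal.

The results are local in time, and Theorem \ref{thm:blowup} does not decide which of the terms in $\cN$ blows up.
It would be interesting to estimate the lifespan of a nearly spherical drop under weak noise.
Two further questions lie outside the present method: interfaces that meet the wall, and transport fields that are too rough to generate a stochastic flow.

\begin{thebibliography}{99}

\bibitem{Abe} H.~Abels, \emph{On generalized solutions of two-phase flows for viscous incompressible fluids}, Interfaces Free Bound. 9 (2007), 31--65.

\bibitem{ALV} A.~Agresti, N.~Lindemulder and M.~Veraar, \emph{On the trace embedding and its applications to evolution equations}, Math. Nachr. 296 (2023), 1319--1350.

\bibitem{AV} A.~Agresti and M.~Veraar, \emph{Nonlinear SPDEs and maximal regularity: an extended survey}, NoDEA Nonlinear Differential Equations Appl. 32 (2025).

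\bibitem{ABZ} T.~Alazard, N.~Burq and C.~Zuily, \emph{On the Cauchy problem for gravity water waves}, Invent. Math. 198 (2014), 71--163.

\bibitem{Ama95} H.~Amann, \emph{Linear and Quasilinear Parabolic Problems, Vol.~I}, Birkh\"auser, 1995.

\bibitem{Ama00} H.~Amann, \emph{On the strong solvability of the Navier-Stokes equations}, J. Math. Fluid Mech. 2 (2000), 16--98.

\bibitem{Bea} J.~T.~Beale, \emph{Large-time regularity of viscous surface waves}, Arch. Ration. Mech. Anal. 84 (1984), 307--352.

\bibitem{BHR} F.~Brandt, M.~Hieber and A.~Roy, \emph{Stochastically forced Navier-Stokes equations interacting with an elastic structure}, arXiv:2606.28131.

\bibitem{BR} F.~Brandt and A.~Roy, \emph{Strong well-posedness for a stochastic fluid-rigid body system via stochastic maximal regularity}, arXiv preprint, 2025.

\bibitem{BMM} D.~Breit, P.~R.~Mensah and T.~C.~Moyo, \emph{Martingale solutions in stochastic fluid-structure interaction}, J. Nonlinear Sci. 34 (2024).

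\bibitem{BN} Z.~Brze\'zniak and A.~Ndongmo Ngana, \emph{Weak solutions to the 2D or 3D stochastic NSCHEs}, arXiv:2607.10486.

\bibitem{CG} Y.~Chen and H.~Gao, \emph{Compressible stochastic fluid-structure interaction with transport noise and Navier slip: a stochastic-flow approach}, arXiv:2609.23485.

\bibitem{CHS} D.~Crisan, D.~D.~Holm and O.~D.~Street, \emph{Wave-current interaction on a free surface}, arXiv:2012.12808.

\bibitem{DG} G.~Da Prato and P.~Grisvard, \emph{Sommes d'op\'erateurs lin\'eaires et \'equations diff\'erentielles op\'erationnelles}, J. Math. Pures Appl. 54 (1975), 305--387.

\bibitem{DHZ} G.~Del Sarto, M.~Hieber and T.~Z\"ochling, \emph{Noise-driven free boundaries in the compressible Navier-Stokes equations}, arXiv:2605.07953.

\bibitem{Den} I.~V.~Denisova, \emph{Problem of the motion of two viscous incompressible fluids separated by a closed free interface}, Acta Appl. Math. 37 (1994), 31--40.

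\bibitem{ES} J.~Escher and J.~Seiler, \emph{Bounded $H_\infty$-calculus for pseudodifferential operators and applications to the Dirichlet-Neumann operator}, Trans. Amer. Math. Soc. 360 (2008), 3945--3973.

\bibitem{FH} J.~Fischer and S.~Hensel, \emph{Weak-strong uniqueness for the Navier-Stokes equation for two fluids with surface tension}, Arch. Ration. Mech. Anal. 236 (2020), 967--1087.

\bibitem{Gig} Y.~Giga, \emph{Domains of fractional powers of the Stokes operator in $L_r$ spaces}, Arch. Ration. Mech. Anal. 89 (1985), 251--265.

\bibitem{Hol} D.~D.~Holm, \emph{Variational principles for stochastic fluid dynamics}, Proc. R. Soc. A 471 (2015), 20140963.

\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{HW} G.~C.~Hsiao and W.~L.~Wendland, \emph{Boundary Integral Equations}, Springer, 2008.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach Spaces, Vol.~I}, Springer, 2016.

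\bibitem{IW} A.~Inoue and M.~Wakimoto, \emph{On existence of solutions of the Navier-Stokes equation in a time dependent domain}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 24 (1977), 303--319.

\bibitem{KKW} N.~Kalton, P.~Kunstmann and L.~Weis, \emph{Perturbation and interpolation theorems for the $H^\infty$-calculus with applications to differential operators}, Math. Ann. 336 (2006), 747--801.

\bibitem{KPW} M.~K\"ohne, J.~Pr\"uss and M.~Wilke, \emph{Qualitative behaviour of solutions for the two-phase Navier-Stokes equations with surface tension}, Math. Ann. 356 (2013), 737--792; numbering as in arXiv:1005.1023.

\bibitem{Kun} H.~Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{LMV} N.~Lindemulder, M.~Meyries and M.~Veraar, \emph{Complex interpolation with Dirichlet boundary conditions on the half line}, Math. Nachr. 291 (2018), 2435--2456.

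\bibitem{MS} S.~Maryani and H.~Saito, \emph{On the $\mathcal{R}$-boundedness of solution operator families for two-phase Stokes resolvent equations}, Differential Integral Equations 30 (2017), 1--52.

\bibitem{MR} R.~Mikulevicius and B.~L.~Rozovskii, \emph{Stochastic Navier-Stokes equations for turbulent flows}, SIAM J. Math. Anal. 35 (2004), 1250--1310.

\bibitem{Mon} A.~Moneyron, \emph{Stochastic interpretation of the water waves equations}, arXiv:2611.04739.

\bibitem{NVWa} J.~van Neerven, M.~Veraar and L.~Weis, \emph{Stochastic maximal $L^p$-regularity}, Ann. Probab. 40 (2012), 788--812.

\bibitem{NVWb} J.~van Neerven, M.~Veraar and L.~Weis, \emph{Maximal $L^p$-regularity for stochastic evolution equations}, SIAM J. Math. Anal. 44 (2012), 1372--1414.

\bibitem{Phi} O.~M.~Phillips, \emph{On the generation of waves by turbulent wind}, J. Fluid Mech. 2 (1957), 417--445.

\bibitem{PS10} J.~Pr\"uss and G.~Simonett, \emph{On the two-phase Navier-Stokes equations with surface tension}, Interfaces Free Bound. 12 (2010), 311--345.

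\bibitem{PS} J.~Pr\"uss and G.~Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

\bibitem{SS} Y.~Shibata and S.~Shimizu, \emph{On the $L_p$-$L_q$ maximal regularity of the Neumann problem for the Stokes equations in a bounded domain}, J. Reine Angew. Math. 615 (2008), 157--209.

\bibitem{Sol} V.~A.~Solonnikov, \emph{Lectures on evolution free boundary problems: classical solutions}, in: Lecture Notes in Math. 1812, Springer, 2003, 123--175.

\bibitem{Str} O.~D.~Street, \emph{A structure preserving stochastic perturbation of classical water wave theory}, arXiv:2208.14813.

\bibitem{TC} K.~Tawri and S.~\v{C}ani\'c, \emph{Existence of martingale solutions to a nonlinearly coupled stochastic fluid-structure interaction problem}, Comm. Partial Differential Equations 50 (2025).

\bibitem{Wol} T.~H.~Wolff, \emph{A note on interpolation spaces}, in: Lecture Notes in Math. 908, Springer, 1982, 199--204.

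\end{thebibliography}

\end{document}
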